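\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Two Conjectures of Chen and Shan on 3-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-chromatic $3$-critical graph is \emph{nontrivial} if it has no overfull subgraph. In 2026, Chen and Shan proposed two conjectures on these graphs. The first says that a nontrivial $3$-critical graph has at most four vertices of degree $2$, unless it arises from smaller $3$-critical graphs by a vertex-blowup, a Haj\'os-join or a Meredith-type extension. The second says that every nontrivial $3$-critical graph has the Petersen graph minus a vertex as a minor. We disprove the first conjecture for both parities of the order: every integer $t\ge 3$ occurs as the number of vertices of degree $2$. We also show that the second conjecture is equivalent to its planar case, which is Gr\"otzsch's conjecture.
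\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; multigraphs may have parallel edges but no loops. A connected graph $G$ of maximum degree $3$ is \emph{$3$-critical} if $G$ has no edge $3$-coloring but $G-e$ has one for every edge $e$. It is \emph{nontrivial} if no subgraph $H$ satisfies $|E(H)|>3\lfloor |V(H)|/2\rfloor$. The smallest example is $P^*$, the Petersen graph with one vertex removed~\cite{Jakobsen}. Goldberg~\cite{Goldberg} found an infinite family of even order.

Chen and Shan~\cite{ChenShan} studied these graphs through three operations.
\begin{itemize}
\item A \emph{vertex-blowup} replaces a vertex by a triangle.
\item A \emph{Haj\'os-join} of disjoint graphs $G_1$ and $G_2$ deletes an edge $u_iv_i$ from each $G_i$, identifies $u_1$ with $u_2$, and adds the edge $v_1v_2$.
\item A \emph{Meredith-type extension} deletes a vertex of degree $3$ and matches its neighbors to the three vertices of degree $2$ of a new connected graph whose other vertices have degree $3$.
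\end{itemize}
We call a $3$-critical graph \emph{irreducible} if none of these operations produces it from smaller $3$-critical graphs. Chen and Shan proved that every irreducible nontrivial $3$-critical graph is obtained from a snark by deleting at most one vertex and some independent edges. After enumerating the nontrivial $3$-critical graphs of order at most $24$, they conjectured that it is always enough to delete one vertex or two edges. They also gave the following equivalent form, and a second conjecture.

\begin{CON}[\cite{ChenShan}]\label{con:count}
An irreducible nontrivial $3$-critical graph has exactly three vertices of degree $2$ if its order is odd, and exactly four if its order is even.
\end{CON}

\begin{CON}[\cite{ChenShan}]\label{con:minor}
Every nontrivial $3$-critical graph has $P^*$ as a minor.
\end{CON}

A nontrivial $3$-critical graph has at least three vertices of degree $2$ (see~\cite{ChenShan,Jakobsen}). We show that irreducibility places no further restriction on their number.

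\begin{THM}\label{thm:count}
For every integer $t\ge 3$, there is an irreducible nontrivial $3$-critical graph with exactly $t$ vertices of degree $2$. Its order is $7t$ if $t$ is odd, and $4t+14$ if $t$ is even.
\end{THM}

Thus both halves of Conjecture~\ref{con:count} fail, with counterexamples of orders $35$ and $38$. The building block is the piece of the Petersen graph used in Loupekine's snarks~\cite{Isaacs}, by Goldberg~\cite{Goldberg}, and in Holyer's reduction~\cite{Holyer}. For odd $t$ our graph is the ring of blocks underlying Loupekine's construction. That this ring has no edge $3$-coloring is well known, and we check that it is critical and irreducible. For even $t$ we modify the ring.

As noted in~\cite{ChenShan}, Conjecture~\ref{con:minor} implies \emph{Gr\"otzsch's conjecture} (see~\cite{Seymour}): a $2$-connected planar graph of maximum degree at most $3$ has an edge $3$-coloring unless exactly one of its vertices has degree $2$. Chen and Shan outlined an approach to Conjecture~\ref{con:minor} that assumes Conjecture~\ref{con:count}, and Theorem~\ref{thm:count} rules that assumption out. We prove instead that only the planar case has to be considered.

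\begin{THM}\label{thm:minor}
Every nontrivial $3$-critical graph has as a minor either $P^*$ or a planar nontrivial $3$-critical graph of girth at least $5$. Consequently, Conjecture~\ref{con:minor} is equivalent to Gr\"otzsch's conjecture.
\end{THM}

We do not prove Gr\"otzsch's conjecture, so Conjecture~\ref{con:minor} is reduced here but not settled.

In Section 2 we deduce both theorems from Theorems~\ref{thm:critical} to~\ref{thm:nonplanar}. Section 3 collects definitions and known tools. Sections 4 to 7 prove the four auxiliary theorems in turn.

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:minor}}

Write $[p,q]$ for the set of integers from $p$ to $q$. A multigraph is \emph{subcubic} if its maximum degree is at most $3$, and \emph{colorable} if it has a proper edge $3$-coloring. An \emph{$i$-vertex} is a vertex of degree $i$. For a subcubic multigraph $G$ and $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in $X$, and put
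\[
\df_G(X)=3|X|-2|E(G[X])|=|\partial X|+\sum_{v\in X}(3-d_G(v)).
\]
We call $X$ \emph{overfull} if $\df_G(X)=1$. A subgraph $H$ with $|E(H)|>3\lfloor |V(H)|/2\rfloor$ exists if and only if an overfull set does. The last expression for $\df_G(X)$ gives the next lemma at once.

\begin{LEM}\label{lem:overfull}
A $2$-edge-connected subcubic multigraph has an overfull set if and only if it has exactly one $2$-vertex.
\end{LEM}

\begin{LEM}[Vizing~\cite{Vizing}]\label{lem:val}
A $3$-critical graph is $2$-connected, and each of its vertices is adjacent to at least two $3$-vertices. In particular, it has at least three $3$-vertices, and no two of its $2$-vertices are adjacent or have a common neighbor.
\end{LEM}

Let $N$ be the graph formed by a $6$-cycle $gachbdg$ and a further vertex $w$ adjacent to $g$ and $h$. Given $t\ge3$, let $m=t$ if $t$ is odd and $m=t/2+2$ if $t$ is even. Take disjoint copies $N_1,\dots,N_m$ of $N$, called \emph{blocks}, and add the edges
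\[
c_ia_{i+1}\quad\text{and}\quad d_ib_{i+1}\qquad\text{for each } i\in[1,m],
\]
where indices are taken modulo $m$. For odd $t$, this is the graph $G_t$. For even $t$, we obtain $G_t$ by also adding a vertex $y$ adjacent to $w_1$ and $w_2$, and subdividing $c_ia_{i+1}$ with a vertex $s_i$ for each $i\in[3,m-1]$.

\begin{THM}\label{thm:critical}
For every $t\ge3$, the graph $G_t$ is $3$-critical.
\end{THM}

\begin{THM}\label{thm:cuts}
The graph $G_t$ is triangle-free. If $X\subseteq V(G_t)$ and $|\partial X|\le3$, then $X$ or its complement contains at most one $3$-vertex.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For odd $t$, the graph $G_t$ has order $7t$ and its $2$-vertices are $w_1,\dots,w_t$. For even $t$, its order is $8m-2=4t+14$ and its $2$-vertices are $y,w_3,\dots,w_m,s_3,\dots,s_{m-1}$, of which there are $2m-4=t$. By Theorem~\ref{thm:critical} and Lemmas~\ref{lem:overfull} and~\ref{lem:val}, $G_t$ is a nontrivial $3$-critical graph.

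Since $G_t$ is triangle-free, it is not a vertex-blowup. Suppose that it is a Haj\'os-join of $3$-critical graphs $H_1$ and $H_2$ in which $u_1$ and $u_2$ are identified. Then $d_{H_1}(u_1)+d_{H_2}(u_2)-2\le3$, so we may assume $d_{H_1}(u_1)=2$. The set $X=V(H_1)\setminus\{u_1\}$ then has $|\partial X|=2$. If instead $G_t$ is a Meredith-type extension of a $3$-critical graph, the set $X$ of new vertices has $|\partial X|=3$. In both cases, Lemma~\ref{lem:val} shows that $X$ and its complement each contain at least two $3$-vertices of $G_t$. This contradicts Theorem~\ref{thm:cuts}.
\end{proof}

An \emph{obstruction} is a subcubic multigraph that is not colorable and has no overfull set. It is \emph{minimal} if none of its proper minors is an obstruction. A cubic graph of order at least $6$ is \emph{cyclically $4$-edge-connected} if $|\partial X|\ge4$ whenever $X$ and its complement each have at least two vertices.

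\begin{THM}\label{thm:structure}
Every minimal obstruction is a nontrivial $3$-critical graph of girth at least $5$. It is obtained from a cyclically $4$-edge-connected cubic graph by subdividing once each edge of a matching of size at least $3$.
\end{THM}

\begin{THM}\label{thm:nonplanar}
Every nonplanar minimal obstruction has $P^*$ as a minor.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
A nontrivial $3$-critical graph is an obstruction, so it has a minimal obstruction as a minor. The first statement now follows from Theorems~\ref{thm:structure} and~\ref{thm:nonplanar}.

By Lemmas~\ref{lem:overfull} and~\ref{lem:val}, a planar nontrivial $3$-critical graph would be a counterexample to Gr\"otzsch's conjecture. Hence that conjecture implies Conjecture~\ref{con:minor}. Conversely, a counterexample to Gr\"otzsch's conjecture has no overfull set, by Lemma~\ref{lem:overfull}. It therefore has a planar nontrivial $3$-critical subgraph, which has no $P^*$ minor because $P^*$ is nonplanar.
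\end{proof}

\section{Definitions and previous results}

A \emph{coloring} is a proper edge coloring with colors $1,2,3$, which we identify with the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$. A color is \emph{missing} at a vertex if no incident edge has that color. Since each color class is a matching, the number of vertices missing a given color has the same parity as the order of the multigraph. A \emph{Kempe change} exchanges two colors on one component of the subgraph formed by the edges of those colors.

\subsection{The block}

Let $N^+$ be obtained from $N$ by attaching a pendant edge to each of $a,b,c,d$. In a coloring of $N^+$, the \emph{left pair} is the ordered pair of colors on the pendant edges at $a,b$, and the \emph{right pair} is the ordered pair at $c,d$. A pair has \emph{type $E$} if its colors are equal and \emph{type $D$} if they are distinct.

Part (a) below is classical~\cite{Holyer,Isaacs}. We prove the whole lemma for completeness.

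\begin{LEM}\label{lem:block}
\begin{enumerate}[(a)]
\item An assignment of colors to the four pendant edges extends to a coloring of $N^+$ if and only if exactly one pair has type $D$. In that case the color missing at $w$ is the sum of the colors in that pair.
\item For every $f\in E(N)$, the graph $N^+-f$ has a coloring with both pairs of type $E$, and a coloring with both pairs of type $D$.
\end{enumerate}
\end{LEM}

\begin{proof}
Consider a coloring of $N^+$. The colors at each $3$-vertex sum to zero, and the two colors at $w$ sum to the color missing there. Summing over $V(N)$ shows that this missing color is the sum of the four pendant colors. In particular, the pairs cannot both have type $E$. If both had type $D$, identifying the two leaves of each pair would give a coloring of $P^*$. This proves necessity and the statement about $w$.

For sufficiency, we may apply the automorphism $(a\,c)(b\,d)(g\,h)$ and permute the colors, so assume that the left pair is $(\alpha,\alpha)$ and the right pair is $(1,2)$. The table gives an extension for each $\alpha$.
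\[
\begin{array}{c|cccccccc}
\alpha&ga&ac&ch&hb&bd&dg&gw&hw\\\hline
1&3&2&3&2&3&1&2&1\\
2&1&3&2&3&1&3&2&1\\
3&1&2&3&2&1&3&2&1
\end{array}
\]

For (b), add to $N$ a new path from $a$ to $b$ and a new path from $c$ to $d$, both of length $1$ or both of length $2$. These paths and $gwh$ form a Hamiltonian cycle together with either of the matchings $\{ga,ch,bd\}$ and $\{ac,hb,dg\}$. One of the two cycles contains $f$. After $f$ is deleted, the graph is the union of a path and a matching, so it is colorable. New paths of length $1$ give two pairs of type $E$, and new paths of length $2$ give two pairs of type $D$.
\end{proof}

\subsection{The Wagner graph}

The \emph{Wagner graph} $V_8$ has vertex set $\mathbb Z_8$, with \emph{rim edges} $r_i=\{i,i+1\}$ and \emph{rungs} $\{i,i+4\}$. A $3$-connected graph of order at least $5$ is \emph{internally $4$-connected} if, whenever it is the union of two edge-disjoint subgraphs with exactly three common vertices, one of them has at most three edges.

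\begin{LEM}[Maharry and Robertson~\cite{MR}]\label{lem:MR}
If an internally $4$-connected graph $H$ contains no subdivision of $V_8$, then one of the following holds.
\begin{enumerate}[(a)]
\item $H$ is planar, or has at most seven vertices, or is the line graph of $K_{3,3}$.
\item Some set of four vertices meets every edge of $H$.
\item Deleting some two vertices from $H$ leaves a cycle.
\end{enumerate}
\end{LEM}

We need only the following known special case.

\begin{LEM}\label{lem:V8}
Every nonplanar cyclically $4$-edge-connected cubic graph $H$ of order at least $8$ contains a subdivision of $V_8$.
\end{LEM}

\begin{proof}
The graph $H$ is triangle-free and $3$-connected. Suppose that it is the union of edge-disjoint subgraphs $H_1,H_2$ with three common vertices and at least four edges each. Let $X_i$ be the set of vertices of degree at least $2$ in $H_i$, so that $X_1,X_2$ partition $V(H)$. Vertices outside $X_i$ contribute at most $3$ to the degree sum of $H_i$, and hence $|X_i|\ge2$. Each edge of $\partial X_1$ is the only edge of $H_1$, or the only edge of $H_2$, at some common vertex. Thus $|\partial X_1|\le3$, a contradiction. So $H$ is internally $4$-connected.

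Outcome (a) of Lemma~\ref{lem:MR} is impossible. In outcome (b), $H$ has at most $12$ edges, so it is a bipartite cubic graph of order $8$, namely the cube. In outcome (c), every vertex of the cycle is adjacent to a deleted vertex, so the cycle has length $6$. As $H$ is triangle-free, it is again the cube. Since the cube is planar, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}

Let the \emph{link} $L_i$ be the union of the edge $d_ib_{i+1}$ and the possibly subdivided edge $c_ia_{i+1}$. We call $L_i$ \emph{subdivided} if it contains a vertex $s_i$, and \emph{plain} otherwise. A coloring of $L_i$ determines the right pair of $N_i$ and the left pair of $N_{i+1}$. If an edge of $L_i$ has been deleted, each block that it met may choose a color for it freely, and independently of the other block. The possible types of the two pairs are then as follows.
\begin{equation}\label{eq:links}
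\begin{array}{l|l}
\text{plain link}&(E,E),\ (D,D)\\
\text{subdivided link}&(E,D),\ (D,E),\ (D,D)\\
\text{any link with one edge deleted}&\text{all four combinations}
\end{array}
\end{equation}

A block is \emph{forward} if its left and right pairs have types $D$ and $E$, respectively, and \emph{backward} if they have types $E$ and $D$. We abbreviate these states by $F$ and $B$. By Lemma~\ref{lem:block}(a), every colored block is in one of the two states. By~\eqref{eq:links}, a plain link allows exactly the consecutive states $FB$ and $BF$, while a subdivided link forbids only $FB$.

\begin{CLA}\label{cl:uncolorable}
The graph $G_t$ is not colorable.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:uncolorable}]
Suppose that it has a coloring. If $t$ is odd, the states alternate around a ring of odd length, which is impossible.

Let $t$ be even. If $N_1,N_2$ have states $B,F$, then their pairs of type $D$ both lie on $L_1$. By Lemma~\ref{lem:block}(a), the edges $yw_1$ and $yw_2$ then have the same color, a contradiction. So the states are $F,B$. The plain link $L_2$ makes $N_3$ forward, and the subdivided links make $N_4,\dots,N_m$ forward in turn. Now the plain link $L_m$ joins two forward blocks, a contradiction.
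\end{proof}

It remains to color $G_t-f$ for each edge $f$. Call a block \emph{damaged} if it contains $f$. We will choose pair types $(E,E)$ or $(D,D)$ for the damaged block, if there is one, and a state for every other block, so that all links comply with~\eqref{eq:links}.

Any such choice yields a coloring of all edges not incident with $y$. First color the damaged block by Lemma~\ref{lem:block}(b). Next color each link separately with the required types. Permutations of the colors act transitively on the pairs of each type, so the two links at the damaged block can be made to agree with it. Finally, extend the coloring into the other blocks by Lemma~\ref{lem:block}(a). Before this last step, we are free to permute the colors on any link that does not meet the damaged block.

Suppose that $t$ is odd. By symmetry, $f$ lies in $L_m$ or in $N_1$. In the first case, give $N_1,\dots,N_m$ alternating states. In the second, give $N_1$ the types $(D,D)$ and give $N_2,\dots,N_m$ the states $F,B,\dots,F,B$. Both choices comply with~\eqref{eq:links}.

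Suppose now that $t$ is even, so $m\ge4$ and the plain links are $L_m,L_1,L_2$. We make the following choices, where exponents denote repetition. Each row complies with~\eqref{eq:links}.
\[
\begin{array}{l|c|c|l|c}
\text{location of } f&N_1&N_2&N_3,\dots,N_m&\text{adjusted link}\\\hline
yw_1\text{ or }yw_2&B&F&B,\ F^{m-3}&\text{none}\\
L_1&B&B&F^{m-2}&L_2\\
L_i,\ i\in[2,m]&F&B&F^{i-2},\ B^{m-i}&L_2\\
N_1&(E,E)&B&F^{m-2}&L_2\\
N_2&F&(E,E)&B^{m-2}&L_m\\
N_3&F&B&(D,D),\ B^{m-3}&L_m\\
N_i,\ i\in[4,m]&F&B&F^{i-3},\ (D,D),\ B^{m-i}&L_2
\end{array}
\]

In the first row only one edge at $y$ remains, and it takes the color missing at its other end. In every other row, the adjusted link meets no damaged block and carries the pair of type $D$ of exactly one of $N_1,N_2$. By Lemma~\ref{lem:block}(a), permuting the colors on this link lets us prescribe the color missing at one of $w_1,w_2$ without changing the colors missing at the other. Hence $yw_1$ and $yw_2$ can be given distinct colors missing at $w_1$ and $w_2$, respectively. So $G_t-f$ is colorable. As $G_t$ is connected and has maximum degree $3$, it is $3$-critical. \qed

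\section{Proof of Theorem~\ref{thm:cuts}}

The graph $N$ consists of three internally disjoint paths from $g$ to $h$. Its cycles have lengths $5$, $5$ and $6$, and each of their copies contains at least four $3$-vertices of $G_t$. A cycle of $G_t$ that does not lie in a block meets at least two blocks. It uses at least two vertices of each, because no vertex of a block has two edges leaving that block. Hence $G_t$ is triangle-free.

Let $|\partial X|\le3$. Call a block \emph{split} if it meets both $X$ and its complement. A split block contains at least two edges of $\partial X$, since $N$ is $2$-connected. So does a link between two unsplit blocks on opposite sides. If no block is split, the number of such links is even. It follows that at most one block is split and that all unsplit blocks lie on the same side. We may assume that they are disjoint from $X$, and that $X\ne\emptyset$.

No vertex outside the blocks has two neighbors in the same block, and no two such vertices are adjacent. Thus every cycle of $G_t[X]$ lies in the split block. A proper induced subgraph of $N$ has at most one cycle, so $G_t[X]$ has at most one cycle. Let $p$ be the number of $3$-vertices in $X$. Counting degrees gives
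\[
3\ge|\partial X|=p+2\bigl(|X|-|E(G_t[X])|\bigr).
\]
If $G_t[X]$ has a cycle, then $p\ge4$ and $|X|\ge|E(G_t[X])|$, a contradiction. So $G_t[X]$ is a nonempty forest, and $p\le1$. \qed

\section{Proof of Theorem~\ref{thm:structure}}

We follow the usual reductions of snarks along small cuts and $4$-cycles. For reductions of $3$-critical graphs along small cuts, see~\cite{ChenShan}. The step that needs a separate argument is a cut of three edges with $2$-vertices on both sides.

Let $G$ be a minimal obstruction, and let $t$ be its number of $2$-vertices. Every proper subgraph of $G$ is colorable, since it has no overfull set. Hence $G$ is connected. It has no bridge, as colorings of the two sides could be combined after permuting the colors on one side. By minimality and Lemma~\ref{lem:overfull}, we have the following fact.
\begin{enumerate}
\item[$(*)$] A $2$-edge-connected subcubic proper minor of $G$ is colorable unless it has exactly one $2$-vertex.
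\end{enumerate}
For a set $X$ that induces a connected subgraph, $G/X$ denotes the multigraph obtained by contracting $X$ to one vertex and discarding loops.

\begin{CLA}\label{cl:three}
$t\ge3$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:three}]
Lemma~\ref{lem:overfull} gives $t\ne1$. Suppose that $t\in\{0,2\}$, so $|V(G)|$ is even. Choose an edge $xy$, with $d_G(x)=2$ if $t=2$, and color $G-xy$. No color is missing at both $x$ and $y$. If $t=0$, the color missing at $x$ is missing nowhere else. If $t=2$, each of the three colors is missing at exactly one of $x,y$, and only one color is missing elsewhere. In either case some color is missing at exactly one vertex, contrary to the parity of $|V(G)|$.
\end{proof}

\begin{CLA}\label{cl:two}
If $X$ and $Y=V(G)\setminus X$ each have at least two vertices, then $|\partial X|\ge3$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:two}]
Suppose that $\partial X=\{x_1y_1,x_2y_2\}$ with $x_1,x_2\in X$. Since $G$ is subcubic and $2$-edge-connected, $G[X]$ and $G[Y]$ are connected, $x_1\ne x_2$ and $y_1\ne y_2$.

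If both $X$ and $Y$ contain a $2$-vertex, then $G/X$ and $G/Y$ each have at least two $2$-vertices. By $(*)$ they have colorings, and in each the two cut edges have distinct colors. Otherwise, one of $G[X]+x_1x_2$ and $G[Y]+y_1y_2$ has no $2$-vertex and the other has $t\ge3$. By $(*)$ both are colorable, which colors each side with the two cut edges alike. In either case, a permutation of colors combines the two colorings into one of $G$, a contradiction.
\end{proof}

As $t\ge3$ and $G$ has a $3$-vertex, $|V(G)|\ge4$. Claim~\ref{cl:two} then rules out parallel edges, so $G$ is a nontrivial $3$-critical graph. Let $H$ be the cubic multigraph obtained by suppressing the $2$-vertices of $G$, and call an edge of $H$ \emph{marked} if it is subdivided in $G$. By Lemma~\ref{lem:val}, each marked edge is subdivided once and the marked edges form a matching of size $t$. Hence $|V(H)|\ge6$. By Claim~\ref{cl:two}, $H$ is $3$-edge-connected, and so it is simple.

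\begin{CLA}\label{cl:cyclic}
The graph $H$ is cyclically $4$-edge-connected.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:cyclic}]
Suppose that $V(H)$ has a partition into sets $X_0,Y_0$ of size at least $2$ with exactly three edges between them. Since $H$ is cubic and $3$-edge-connected, these edges form a matching and both sides are connected. Let $X$ consist of $X_0$ and the $2$-vertices subdividing edges of $H[X_0]$, and let $Y=V(G)\setminus X$. Then $G[X]$ and $G[Y]$ are connected, and $\partial X=\{e_1,e_2,e_3\}$ is a matching.

\smallskip
\noindent\textbf{Case 1}: One of $H[X_0]$ and $H[Y_0]$ has no marked edge.
\smallskip

We may assume that it is $H[X_0]$. Then $G/Y$ has no $2$-vertex and $G/X$ has $t$ of them, so both are colorable by $(*)$. In each coloring $e_1,e_2,e_3$ have distinct colors. Thus the colorings combine into one of $G$, a contradiction.

\smallskip
\noindent\textbf{Case 2}: Both $H[X_0]$ and $H[Y_0]$ have a marked edge.
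\smallskip

Let $W\in\{X,Y\}$, and let $v_i$ be the end of $e_i$ in $W$. There is a $2$-vertex $z\in W$ with both neighbors in $W$. For $\{i,j,k\}=\{1,2,3\}$, let $J_i$ be obtained from $G[W]$ by adding a new edge $v_jv_k$. It is subcubic, and it is a proper minor of $G$ because the other side of the cut is connected.

We show that $J_i$ has no overfull set. Suppose that $Z$ is one. Since $Z$ is not overfull in $G$, we have $v_j,v_k\in Z$ and $\df_G(Z)=3$. By Claim~\ref{cl:two}, exactly three edges of $G$ leave $Z$, and so $Z$ contains no $2$-vertex of $G$. Two of these edges are $e_j$ and $e_k$. Hence at most one edge joins $Z$ to $W\setminus Z$. It follows that $W\setminus Z$ contains $z$ and at least one neighbor of $z$. But at most two edges of $G$ leave $W\setminus Z$, namely $e_i$ and one edge to $Z$. This contradicts Claim~\ref{cl:two}.

By minimality, $J_i$ is colorable. Let $W^+$ be $G[W]$ with $e_1,e_2,e_3$ attached as pendant edges. Give $e_j$ and $e_k$ the color of the new edge, and give $e_i$ a color missing at $v_i$. This colors $W^+$ with one of two patterns: pattern $A$, in which all three pendant edges are alike, or pattern $A_i$, in which $e_j,e_k$ are alike and $e_i$ is different. Therefore, if $W^+$ does not admit $A$, it admits all of $A_1,A_2,A_3$.

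If $W^+$ does admit $A$, say with color $1$, then the three leaves are ends of paths colored with $1$ and $2$. One of these paths contains exactly one of the three leaves. A Kempe change on it produces some pattern $A_i$. So $W^+$ always admits at least one of $A_1,A_2,A_3$.

Now either $X^+$ and $Y^+$ both admit $A$, or one of them admits every $A_i$ and the other admits some $A_i$. In both cases they share a pattern, and $G$ is colorable. This is a contradiction.
\end{proof}

\begin{CLA}\label{cl:girth}
The graph $G$ has girth at least $5$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:girth}]
By Claim~\ref{cl:cyclic}, $H$ is triangle-free. So a cycle of $G$ of length at most $4$ must be a chordless cycle $v_1v_2v_3v_4v_1$ of $3$-vertices. Let $u_i$ be the third neighbor of $v_i$; then $u_1\ne u_2$ and $u_3\ne u_4$. Let $G'$ be obtained by deleting $v_1,\dots,v_4$ and adding new edges $u_1u_2$ and $u_3u_4$. This is a proper minor of $G$ with $t$ vertices of degree $2$. By Claim~\ref{cl:cyclic}, deleting the disjoint edges $v_2v_3$ and $v_4v_1$ from $H$ leaves a $2$-edge-connected graph. Hence $G'$ is $2$-edge-connected, and by $(*)$ it has a coloring.

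Let $\alpha$ and $\beta$ be the colors of $u_1u_2$ and $u_3u_4$, and choose $\gamma\notin\{\alpha,\beta\}$. Color $u_1v_1,u_2v_2$ with $\alpha$, color $u_3v_3,u_4v_4$ with $\beta$, and color $v_2v_3,v_4v_1$ with $\gamma$. Each of $v_1v_2$ and $v_3v_4$ now meets only two colors, so the coloring extends to $G$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}. \qed

\section{Proof of Theorem~\ref{thm:nonplanar}}

Let $G$ be a nonplanar minimal obstruction, and let $H$ be the cubic graph given by Theorem~\ref{thm:structure}. Then $H$ is nonplanar. Note that $P^*$ is obtained from $K_{3,3}$ by subdividing once each edge of a perfect matching. If $|V(H)|=6$, then $H=K_{3,3}$, and so $G=P^*$.

Otherwise, $G$ contains a subdivision of $V_8$ by Lemma~\ref{lem:V8}. Call an edge of $V_8$ \emph{long} if the corresponding path of $G$ has length at least $2$. Assume to the contrary that $G$ has no $P^*$ minor.

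Deleting the rung $\{0,4\}$ from $V_8$ leaves a subdivision of $K_{3,3}$ with sides $\{1,3,6\}$ and $\{2,5,7\}$. In it the edges $\{7,1\}$ and $\{3,5\}$ are already subdivided, by $0$ and $4$. Two perfect matchings of this $K_{3,3}$ are
\[
\bigl\{\{7,1\},\{3,5\},\{2,6\}\bigr\}\quad\text{and}\quad\bigl\{\{7,1\},\{2,3\},\{5,6\}\bigr\}.
\]
The first shows that the rung $\{2,6\}$ is not long. The second shows that $r_2$ and $r_5$ are not both long. By rotation, no rung is long, and $r_i$ and $r_{i+3}$ are never both long.

For each $i$, the edges $r_i$ and $r_{i+4}$ form a $4$-cycle with two rungs. As $G$ has girth at least $5$, one of $r_i$ and $r_{i+4}$ is long. Now if $r_i$ is long, then $r_{i+3}$ is not, and so $r_{i+7}=r_{i-1}$ is long. Since some rim edge is long, it follows that all of them are. In particular $r_2$ and $r_5$ are both long, a contradiction. \qed

\end{document}
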